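\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\@seccntformat}[1]{\bf \S{\csname the#1\endcsname\enspace}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\hf}{\tfrac12}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Regularity of Distributions and Growth of Their Mellin Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A distribution $\sigma$ on the line can be examined directly, through its Fourier transform $\widehat\sigma$, or through its Mellin transform. Miller and Schmid \cite{MS} singled out a class of distributions for which one can pass freely between the three. They showed that the Mellin transform identifies the distributions vanishing to infinite order at $0$ and $\infty$ with the entire functions of moderate growth on vertical strips, and that it turns the Fourier transform into multiplication by a Gamma factor.

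Each side of this correspondence conceals an exponent. Vanishing to order $k$ means that $\sigma=x^k(\frac d{dx}\circ x)^Nh$, with $h$ bounded and $N$ unspecified. Moderate growth means a bound $O(|\operatorname{Im}s|^\mu)$, with $\mu$ unspecified. In this paper we find all relations among the exponents of $\sigma$, of $\widehat\sigma$, and of the Mellin transform. We treat all vertical lines at once, and in place of boundedness all $L^p$ conditions, $1\le p\le\infty$, at once. The answer, theorem \ref{main}, is that convexity and the inequalities of H\"older and Hausdorff--Young are the only constraints.

A heuristic picture shows where the difficulty lies. The functions on $[1,2]$ with frequencies of size $T$ form a space of dimension about $T$. It has three natural bases: narrow bumps, additive characters, and multiplicative characters. If a vector is spread evenly over $T^{a_1}$, $T^{a_2}$, $T^{a_3}$ elements of these bases, the uncertainty principle gives
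\begin{equation}\label{unc}
0\le a_i\le1\,,\qquad a_i+a_j\ge1\quad(i\ne j)\,.
\end{equation}
The theorem requires every such triple to occur. For $(\hf,\hf,1)$ the obvious candidate is a smoothed Dirac comb with $\sqrt T$ teeth. But its Mellin transform is a section of the series for $\zeta(s)$, and to ask that this be spread evenly is to ask for a bound of Lindel\"of strength. We replace the comb by a random generalized arithmetic progression of large rank. This remains extremal for the uncertainty principle, and for it the Lindel\"of bound can be proved.

The closest earlier work concerns Dirichlet series. Bohr \cite{Bohr} proved that the summability function $\psi$ and the order function $\mu$ satisfy $\psi\le\mu\le\psi+1$, and built series with prescribed $\psi$ and $\mu$ from blocks attached to supporting lines; see \cite{BK} for a recent use of his blocks. Kahane \cite{Kahane} found a further constraint, and used Baire's theorem to produce examples. We borrow both devices. For a single distribution and $p=\infty$, our regularity exponent is a variant of the $2$-microlocal frontier, which can be prescribed \cite{GJL,Meyer,MR}. The qualitative theory on arbitrary strips is developed in \cite{BPS}. For two bases on a finite group, the uncertainty principle and the sharp $L^p$--$L^q$ inequalities are in \cite{DS,GR}. I know of no earlier description of the joint behavior of the three transforms. It should be said that our distributions are not required to be periodic or supported on $\Z$; we do not settle the problem under those restrictions.

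The theorem is stated in section \ref{defs}, and its conditions are shown to be necessary in section \ref{nec}. Section \ref{rand} realizes the triples (\ref{unc}), and section \ref{suff} completes the proof. The last section specializes the result to bounded functions and to the exponents of a Dirichlet $L$-function.

\section{Definitions and the main theorem}\label{defs}

We fix $\delta\in\{0,1\}$ and write $e(x)=e^{2\pi ix}$, $\widehat f(y)=\int f(x)e(-xy)\,dx$,
\[
M_\delta\sigma(s)=\int_\R(\operatorname{sgn}x)^\delta|x|^{s-1}\sigma(x)\,dx\,,\qquad
G(s)=2i^\delta(2\pi)^{-s}\Gamma(s)\cos\tfrac{\pi(s-\delta)}2\,.
\]
Let $\E$ be the space of tempered distributions $\sigma$ of parity $\delta$ which vanish to infinite order at $0$ and extend canonically across $\infty$. By \cite[lemma 3.1]{MS}, this means that for every $k$, both $\sigma(x)$ and an extension of $\sigma(1/x)$ have the form $x^k(\frac d{dx}\circ x)^Nh$ near $0$, for some $N$ and some bounded $h$. We put $\E^\sharp=\{\sigma\in\E\mid\widehat\sigma\in\E\}$. Our starting point is the following consequence of \cite[theorems 3.19, 4.8, 4.12]{MS} and of the identity $G(s)G(1-s)=(-1)^\delta$.

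\begin{thm}[Miller--Schmid]\label{ms}
$M_\delta$ maps $\E$ bijectively onto the space of entire functions of at most polynomial growth on each vertical strip. If $\sigma\in\E$ and $H=M_\delta\sigma$, then $\sigma\in\E^\sharp$ if and only if $H^*=H/G$ is entire. In that case $M_\delta\widehat\sigma(1-s)=H^*(s)$.
\end{thm}

The zeros of $G$ are simple and lie at integers, and $|G(\hf+it)|=1$. By Stirling's formula, for $|t|\ge1$ and locally uniformly in $c$,
\begin{equation}\label{stirling}
G(c+it)=|t|^{c-1/2}\,e^{it\log(|t|/2\pi e)}\,\gamma(t)\,,\qquad|\gamma(t)|\asymp1\,,\quad\gamma'(t)\ll t^{-2}.
\end{equation}

Throughout, $0\le\theta\le1$ and $p=1/\theta$. If $f(t)=\int g(u)e^{itu}du$, we write $[f]_p=\|g\|_p$. Young's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{carlson}
[f_1f_2]_p\le[f_1]_1\,[f_2]_p\,,\qquad[f]_1\ll\|f\|_2^{1/2}\,\|f'\|_2^{1/2}.
\end{equation}
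We choose an even, smooth partition of unity $\phi_V$, $V=1,2,4,\dots$, such that $\phi_1$ has support in $[-2,2]$ and, for $V\ge2$, $\phi_V(t)=\phi(t/V)$ has support in $V/2\le|t|\le2V$. It defines seminorms
\[
\m_{\theta,r}(f)={\sup}_V\,V^{-r}\|\phi_Vf\|_p\,,\qquad
\n_{\theta,r}(f)={\sup}_V\,V^{-r}[\phi_Vf]_p\qquad(r\in\R)\,.
\]
For a function $H(s)$ we set $H_c(t)=H(c+it)$.

\begin{definition}
For $\sigma\in\E$, $H=M_\delta\sigma$, and $(c,\theta)\in\R\times[0,1]$,
\[
\nu_\sigma(c,\theta)=\inf\{r\mid\n_{\theta,r}(H_c)<\infty\}\,,\qquad
\mu_\sigma(c,\theta)=\inf\{r\mid\m_{\theta,r}(H_c)<\infty\}\,.
\]
The profiles of $\sigma$ are the functions
\begin{gather*}
P_1(c,\theta)=\nu_\sigma(c,\theta)+\theta-\hf\,,\qquad P_3(c,\theta)=\mu_\sigma(c,\theta)\,,\\
P_2(c,\theta)=\nu_{\widehat\sigma}(1-c,\theta)+c+\theta-1\qquad(\text{if }\sigma\in\E^\sharp)\,.
\end{gather*}
\end{definition}

The exponent $\mu_\sigma$ measures growth in the $L^p$ sense along $\operatorname{Re}s=c$; for $\theta=0$ it is the usual order function. To interpret $\nu_\sigma$, note that
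\[
H_c(t)=2\int_\R e^{cu}\sigma(e^u)\,e^{itu}\,du\,,
\]
where $e^{cu}\sigma(e^u)$ is a finite sum of derivatives of exponentially decaying functions. Thus $\n_{\theta,r}(H_c)$ is its norm in the Besov space $B^{-r}_{p,\infty}$. For an integer $N\ge0$, a presentation on $\R-\{0\}$ of the type
\[
\sigma=|x|^{-c}\,{\sum}_{0\le j\le N}\,(x\tfrac d{dx})^jh_j\,,\qquad h_j\in L^p(dx/|x|)\,,
\]
therefore exists if $N>\nu_\sigma(c,\theta)$, and does not if $N<\nu_\sigma(c,\theta)$. By (\ref{carlson}) and polynomial growth, no profile takes the value $+\infty$. We shall see that the profiles are real valued unless all are identically $-\infty$.

\begin{thm}\label{main}
Three functions $P_1,P_2,P_3:\R\times[0,1]\to\R$ are the profiles of some $\sigma\in\E^\sharp$ if and only if they satisfy the following conditions.\newline
\noindent{\rm a)} Each $P_j$ is a convex function of $(c,\theta)$.\newline
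\noindent{\rm b)} $0\le P_j(c,\theta_1)-P_j(c,\theta)\le\theta_1-\theta$ whenever $\theta\le\theta_1$.\newline
\noindent{\rm c)} $P_i(c,1-\theta)+\theta-\hf\le P_j(c,\theta)$ whenever $i\ne j$ and $\theta\ge\hf$.\newline
\noindent Likewise, $P_1$ and $P_3$ are the profiles of some $\sigma\in\E$ if and only if they satisfy those conditions that do not involve $P_2$.
\end{thm}

Note that c) forces the three profiles to agree at $\theta=\hf$.

\section{Necessity of the conditions}\label{nec}

\begin{lem}\label{conv}
If $b$ is a Schwartz function and $\theta\le\theta_1$, then
\[
\m_{\theta,r}(f*b)\ll\m_{\theta_1,r}(f)\,,\qquad\n_{\theta_1,r}(f*b)\ll\n_{\theta,r}(f)\,.
\]
The same constants serve for all the functions $b_j(t)=e^{ijt}b(t)$, $j\in\Z$.
\end{lem}

\begin{proof}
Write $\phi_V\cdot(f*b)=\sum_{W}\phi_V\cdot((\phi_Wf)*b)$. The $\phi_V$ are bounded in the norms $\|\cdot\|_\infty$ and $[\,\cdot\,]_1$. We estimate each term by Young's inequality in $t$ for the first assertion, and by H\"older's inequality in $u$ for the second. Only norms $\|b\|_q$ and $[b]_q$ enter, and these do not change under modulation. If $W/V\notin[\frac18,8]$, we may first multiply $b$ by a smooth cutoff which vanishes for $|t|\le\frac18\max(V,W)$. The norms are then $O(\max(V,W)^{-C})$ for every $C$, so the sum over $W$ converges, with the required bound.
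\end{proof}

\begin{lem}\label{convex}
For $\sigma\in\E$, the profiles $P_1$ and $P_3$ satisfy {\rm a)} and {\rm b)}.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\chi(u-j)=1$, and put $f_j(t)=2\int\chi(u-j)\sigma(e^u)e^{itu}du$. Let $\chi_1\in C_c^\infty(\R)$ equal $1$ on the support of $\chi$. Multiplication by $\chi(u-j)e^{-c(u-j)}$ and by $\chi_1(u-j)e^{c(u-j)}$ gives
\begin{equation}\label{local}
e^{cj}f_j=H_c*b_j\,,\qquad H_c={\sum}_j\,e^{cj}f_j*b'_j\,,
\end{equation}
with Schwartz functions $b,b'$ which depend on $c$.

Let $\s$ stand for $\m$ or $\n$, and let $\rho(c,\theta)$ be the infimum of the $r$ such that $\sup_je^{cj}\s_{\theta,r}(f_j)<\infty$. By H\"older's inequality, $\log\s_{\theta,r}(f_j)$ is convex in $(\theta,r)$. Hence $\rho$ is convex. By lemma \ref{conv} and the first identity in (\ref{local}), $\rho$ is at most the corresponding exponent $\mu_\sigma$ or $\nu_\sigma$. In particular, $\rho(\cdot,\theta)$ is continuous or identically $-\infty$. If $r>\rho(c,\theta)$, we therefore have $r>\rho(c\pm\e,\theta)$ for small $\e>0$, and $e^{cj}\s_{\theta,r}(f_j)\ll e^{-\e|j|}$. The second identity now gives $\s_{\theta,r}(H_c)<\infty$. So $\rho$ equals $\mu_\sigma$, respectively $\nu_\sigma$, and a) follows.

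Let $\theta\le\theta_1$. Lemma \ref{conv} and the first identity in (\ref{local}) also show that $\mu_\sigma(c,\theta)\le\mu_\sigma(c,\theta_1)$ and $\nu_\sigma(c,\theta_1)\le\nu_\sigma(c,\theta)$. Since $\phi_V$ has support in $[-2V,2V]$, the inequalities of H\"older and Bernstein give
\[
\mu_\sigma(c,\theta_1)\le\mu_\sigma(c,\theta)+\theta_1-\theta\,,\qquad
\nu_\sigma(c,\theta)\le\nu_\sigma(c,\theta_1)+\theta_1-\theta\,.
\]
These four inequalities amount to b).
\end{proof}

Applied to $\widehat\sigma$, the lemma gives a) and b) for $P_2$. We turn to c), and suppose $\theta\ge\hf$. By the Hausdorff--Young inequality,
\[
\mu_\sigma(c,1-\theta)\le\nu_\sigma(c,\theta)\,,\qquad\nu_\sigma(c,1-\theta)\le\mu_\sigma(c,\theta)\,.
\]
This is c) for $\{i,j\}=\{1,3\}$. Theorem \ref{ms} and (\ref{stirling}) imply $\mu_{\widehat\sigma}(1-c,\theta)=\mu_\sigma(c,\theta)+\hf-c$. The same two inequalities for $\widehat\sigma$ therefore give the case $\{2,3\}$.

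For the remaining case let $V\ge8$. Then $\phi_VH_c^*=Y\cdot\phi_VH_c$, with $Y=(\phi_{V/2}+\phi_V+\phi_{2V})/G_c$. By (\ref{stirling}), $\|Y\|_\infty\ll V^{1/2-c}$. The phase in (\ref{stirling}) has second derivative $1/t$, so van der Corput's lemma \cite[VIII.1.2]{Stein} gives $[Y]_\infty\ll V^{1-c}$. By the Riesz--Thorin theorem, $[Yf]_{p'}\ll V^{\theta-c}[f]_p$, where $p'$ is conjugate to $p$. Hence
\[
\nu_{\widehat\sigma}(1-c,1-\theta)\le\nu_\sigma(c,\theta)+\theta-c\,,
\]
which is c) for $(i,j)=(2,1)$. Interchanging $\sigma$ and $\widehat\sigma$, and also $c$ and $1-c$, we obtain the case $(1,2)$.

If one profile equals $-\infty$ somewhere, it does so everywhere, by a) and b), and then so do the others, by c). Otherwise a) and b) make the profiles continuous on $\R\times[0,1]$.

\section{Random progressions}\label{rand}

The next lemma is our substitute for the Lindel\"of hypothesis. Its proof sorts tuples of lattice points by rank, as in Rogers' mean value formula \cite{Rogers}. What matters is that the exponent $4k^2$ does not depend on $d$. We fix an even probability density $\omega\in C_c^\infty(-1,1)$.

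\begin{lem}\label{moment}
Let $\alpha_1,\dots,\alpha_d$ be independent random variables with density $\Omega^{-1}\omega(\cdot/\Omega)$, and let $M\ge2$ be an integer with $M^d\le L\Omega$. Suppose that $h$ has support in an interval of length $L$, that $|h|\le1$, and that $|\widehat h|\le(L/\Omega)^{1/2}$. Then, for integers $k\ge1$ and constants $|c_n|\le1$,
\[
\mathbb E\,\Bigl|\sum_{n\in\{0,\dots,M-1\}^d}c_n\,\widehat h(n\cdot\alpha)\Bigr|^{2k}\ \ll_{d,k}\ M^{4k^2}\,(M^dL/\Omega)^k.
\]
\end{lem}

\begin{proof}
Expanding the power, we get a sum over $d\times2k$ matrices $(n_{ji})$ with entries in $\{0,\dots,M-1\}$. Consider those of rank $r$. There are at most $d^rM^{2kr}$ ways to choose the positions and entries of $r$ independent rows. Their span projects injectively to a suitable set of $r$ coordinates, so it leaves at most $M^r$ choices for each other row. The number of such matrices is thus $\ll M^{4k^2+dr}$.

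The bound on $\widehat h$ shows that each matrix contributes at most $(L/\Omega)^k$. On the other hand, if we insert the definition of $\widehat h$ and integrate over $\alpha$, we see that it contributes at most
\[
\int_{\R^{2k}}\ \prod_{i=1}^{2k}|h(z_i)|\ \prod_{j=1}^d\Bigl|\,\widehat\omega\Bigl(\Omega\sum_{i=1}^{2k}\pm n_{ji}z_i\Bigr)\Bigr|\,dz\,,
\]
with signs that depend only on $i$. Choose a nonzero $r\times r$ minor; it is at least $1$ in absolute value. We bound by $1$ the factors $\widehat\omega$ from the other rows and the factors $h$ from the columns of the minor. The $r$ variables of the minor then integrate to at most $(\|\widehat\omega\|_1/\Omega)^r$, and the remaining ones to at most $L^{2k-r}$.

For $r\le k$, the first bound gives a total $\ll M^{4k^2}M^{dk}(L/\Omega)^k$. For $r>k$, the second gives $\ll M^{4k^2}(M^d/L\Omega)^rL^{2k}$. As $M^d\le L\Omega$, we may replace $r$ by $k$ here, which yields the same total.
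\end{proof}

Given $v\in C_c^\infty(\hf,2)$, we extend it to $\R$ with parity $\delta$, and put
\[
g(u)=e^{u/2}v(e^u)\,,\qquad g^*(u)=e^{u/2}\,\widehat v(e^u)\,,\qquad B(s)=\int_0^\infty v(x)\,x^{s-1}dx\,.
\]

\begin{prop}\label{vector}
Suppose that $(a_1,a_2,a_3)$ satisfies {\rm(\ref{unc})}, that $a_1\le a_2$, and that $\e>0$. For every large $T$ there exists $v\in C_c^\infty(\hf,2)$ such that, for all $\theta$,
\begin{gather*}
\|g\|_p\ll T^{(a_1-1)(\theta-1/2)+\e},\qquad\|g^*\|_p\ll T^{(a_2-1)(\theta-1/2)+\e},\\
\|B_{1/2}\|_p\ll T^{a_3(\theta-1/2)+\e},\qquad\int_{T\le|t|\le8T}|B_c(t)|^2\,dt\gg1\,.
\end{gather*}
The last bound holds uniformly for $c$ in any fixed bounded set.
\end{prop}

\begin{proof}
By H\"older's inequality, it suffices to prove the upper bounds for $p=1$ and $p=\infty$. Moving the triple slightly towards $(\frac23,\frac23,\frac23)$, we may assume that all inequalities in (\ref{unc}) are strict. Let $a=\max(a_2,a_3)$ and $b=\min(a_2,a_3)$. Then $\hf<a<1$, $a\ge a_1$, and $a_1+b>1$. We use the coordinate $z=x-1$ if $a_3\ge a_2$, and $z=\log x$ otherwise.

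We fix a large integer $k$, and then $\eta>0$, small in terms of $k$ and the triple. Put
\begin{gather*}
L=T^{a-1},\qquad\Omega=T^a,\qquad M=\lfloor T^\eta\rfloor\,,\\
d=\lfloor(a+b-1)/\eta\rfloor-2\,,\qquad d_1=\lfloor(a-a_1)/\eta\rfloor\,.
\end{gather*}
Then $0\le d_1\le d$, and $M^{d+2}\le T^{a+b-1}\le L\Omega$. For $j\le d_1$ let $F_j(y)=\sum_{0\le n<M}e(ny)$. For $d_1<j\le d$ let $F_j(y)=\sum_{0\le n<M}\pm e(ny)$, with the Rudin--Shapiro signs, so that $|F_j|\le5\sqrt M$ \cite{Rudin}. We take the $\alpha_j$ as in lemma \ref{moment}, and independent $y_j$, uniformly distributed on $[0,1]$. With a fixed $w\in C_c^\infty(-\hf,\hf)$, $\|w\|_2=1$, we define $v(x)=f(z)$ for $x>0$ by
\begin{equation}\label{deff}
\begin{aligned}
f(z)&=L^{-1/2}M^{-d/2}\,w(z/L)\,e(Tz)\,{\prod}_{j}\,F_j(\alpha_jz+y_j)\\
&=L^{-1/2}M^{-d/2}\,w(z/L)\,{\sum}_n\,c_n\,e\bigl((T+n\cdot\alpha)z\bigr)\,.
\end{aligned}
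\end{equation}
Here $c_n=\pm e(n\cdot y)$. We shall impose three conditions on $(\alpha,y)$, each of which holds with probability $1-o(1)$.

Clearly $\|f\|_\infty\ll L^{-1/2}M^{d_1/2}\le T^{(1-a_1)/2}$. Averaging over $y$ gives
\[
\mathbb E\,\|f\|_1\ll L^{1/2}M^{-d_1/2}(\log M)^{d_1}\ll T^{(a_1-1)/2+\eta}.
\]
Our first condition is $\|f\|_1\le T^{(a_1-1)/2+2\eta}$. The bounds for $g$ follow.

The second condition is that the numbers $n\cdot\alpha$ be $M/L$-separated. For a nonzero integer vector $m$, the probability that $|m\cdot\alpha|\le M/L$ is $\ll M/L\Omega$. So the condition fails with probability $\ll M^{d+1}/L\Omega\le1/M$. It makes the terms in (\ref{deff}) almost orthogonal, and $\|f\|_2^2=1+O(1/M)$.

Now consider the transforms $W_2(\tau)=\int_0^\infty v(x)e(-\tau x)\,dx$ and $W_3(\tau)=B(c-2\pi i\tau)$. Up to a factor of modulus one, each has the form
\[
W(\tau)=\int f(z)\,\beta(z)\,e(-\tau\Phi(z))\,dz\,,
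\]
with $\beta$ smooth and independent of $T$. By our choice of coordinate, $\Phi(z)=z$ for the transform $W_j$ whose exponent $a_j$ plays the role of $b$. For the other one, $\Phi(z)$ is $\log(1+z)$ or $e^z-1$. In all cases $\Phi'(z)=1+O(L)$ on the support of $f$.

Let $J=\{\tau:|\tau-T|\le M^2T^a\}$. For $\tau\notin J$, the phase $(T+n\cdot\alpha)z-\tau\Phi(z)$ has derivative of size $|\tau-T|$. In the variable $z/L$, its first derivative has size
\[
\lambda=L|\tau-T|\ge|\tau-T|^{(2a-1)/a},
\]
and its higher derivatives are $O(\lambda)$. Repeated integration by parts gives
\begin{equation}\label{tail}
W(\tau)\ll_C|\tau-T|^{-C}\qquad(\tau\notin J\,,\ C\text{ arbitrary})\,.
\end{equation}
Since $2\pi J\subset[T,8T]$, Plancherel's formula and $\|f\|_2\asymp1$ imply the lower bound for $B_c$. From here on $c=\hf$.

When $\Phi(z)=z$, the transform $W(\tau)$ is $L^{1/2}M^{-d/2}$ times a sum of $M^d$ Schwartz bumps of width $1/L$, centered at the separated points $T+n\cdot\alpha$. Hence
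\begin{equation}\label{aligned}
\|W\|_\infty\ll L^{1/2}M^{-d/2}\ll T^{-b/2+2\eta},\qquad\|W\|_1\ll L^{-1/2}M^{d/2}\le T^{b/2}.
\end{equation}
For the other transform,
\begin{gather*}
W(\tau)=L^{-1/2}M^{-d/2}\,{\sum}_n\,c_n\,\widehat h_\tau(-n\cdot\alpha)\,,\\
h_\tau(z)=w(z/L)\,\beta(z)\,e(Tz-\tau\Phi(z))\,.
\end{gather*}
If $\tau\in J$, then $|\tau\Phi''|\asymp T$, so van der Corput's lemma gives $|\widehat h_\tau|\ll T^{-1/2}=(L/\Omega)^{1/2}$. Lemma \ref{moment} applies for each fixed $y$, and shows that
\[
\mathbb E\,|W(\tau)|^{2k}\ll M^{4k^2}(LT)^{-k}=M^{4k^2}T^{-ak}.
\]
The same holds for $W'(\tau)$, which has the same form. Since $\sup_J|W|^{2k}\ll\int_J(|W|^{2k}+|W'|^{2k})$, we may impose our third condition, $\sup_J|W|\le T^{-a/2+1/k}M^{2k}$. With (\ref{tail}), it gives
\begin{equation}\label{transv}
\|W\|_\infty\ll T^{-a/2+1/k+2k\eta},\qquad\|W\|_1\ll T^{a/2+1/k+(2k+2)\eta}.
\end{equation}

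For suitable $k$ and $\eta$, (\ref{aligned}) and (\ref{transv}) say that $\|W_j\|_\infty\ll T^{-a_j/2+\e}$ and $\|W_j\|_1\ll T^{a_j/2+\e}$, $j=2,3$. For $j=3$ these are the bounds on $B_{1/2}$. Finally, $\widehat v(\xi)=W_2(\xi)+(-1)^\delta W_2(-\xi)$, and
\[
\|g^*\|_\infty=\sup_{\xi>0}\,\xi^{1/2}|\widehat v(\xi)|\,,\qquad\|g^*\|_1=\int_0^\infty\xi^{-1/2}|\widehat v(\xi)|\,d\xi\,.
\]
By (\ref{tail}) only $\xi\asymp T$ matters, so the bounds on $W_2$ give those on $g^*$.
\end{proof}

\section{Distributions with given profiles}\label{suff}

The functions $v$ just constructed need not lie in $\E^\sharp$. To correct this, we use the function $E(s)=\hf(1+\operatorname{erf}(-is))$ of \cite[\S6]{MS}. On vertical strips, $E(s)$ tends to $1$ as $t=\operatorname{Im}s\to+\infty$ and to $0$ as $t\to-\infty$, with error $O(e^{-t^2})$. Put
\[
Z(s)=1-e(s)E(s)-e(-s)(1-E(s))\,,\qquad K(s)=(s/T)^me^{(s/T)^2}.
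\]
Then $Z$ is entire and vanishes on $\Z$, and both $Z-1$ and $Z'$ are $O(e^{-|t|})$ on vertical strips.

\begin{lem}\label{transfer}
Let $c$ and $r$ range over a bounded set, and let $m$ be a sufficiently large integer. For $v\in C_c^\infty(\hf,2)$, the functions $A=ZKB$ and $A^*=A/G$ are entire and decay rapidly on vertical strips. Uniformly in $v$, $\theta$, and large $T$,
\begin{align*}
\n_{\theta,r}(A_c)&\ll T^{-r}\|g\|_p\,,&\m_{\theta,r}(A_c)&\ll T^{-r}\|B_{1/2}\|_p\,,\\
\n_{\theta,r}(A^*_c)&\ll T^{1/2-c-r}\|g^*\|_p\,,&\m_{\theta,r}(A^*_c)&\ll T^{1/2-c-r}\|B_{1/2}\|_p\,.
\end{align*}
\end{lem}

\begin{proof}
The first assertion is clear. On the support of $\phi_V$,
\[
|K_c|+V|K_c'|\ll\Theta_V\,,\qquad\text{where }\ \Theta_V=(V/T)^me^{-V^2/8T^2}.
\]
Moreover, $\sup_VV^{-r}\Theta_V\ll T^{-r}$ for $r$ in a bounded set below $m$. As $g$ has support in $[-1,1]$, we have $[B_c]_p\ll\|g\|_p$, and $B_c=B_{1/2}*b$ with $b$ in a bounded set of Schwartz functions. Hence $\|B_c\|_p\ll\|B_{1/2}\|_p$. By (\ref{carlson}), $[\phi_VZ_cK_c]_1\ll\Theta_V$, and by (\ref{stirling}), $|(Z/G)_c|\ll V^{1/2-c}$ on the support of $\phi_V$. This proves all the estimates except that for $\n_{\theta,r}(A_c^*)$.

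For this one, we write
\begin{gather*}
\phi_V(t)A_c^*(t)=\int b(\lambda)\,Y_\lambda(t)\,(B/G)_{1/2}(t-\lambda)\,d\lambda\,,\\
Y_\lambda(t)=\phi_V(t)\,(ZK/G)_c(t)\,G_{1/2}(t-\lambda)\,.
\end{gather*}
The functional equation $M_\delta\widehat v(1-s)=M_\delta v(s)/G(s)$ for Schwartz functions shows that $[(B/G)_{1/2}]_p=\|g^*\|_p$. It therefore suffices to prove
\[
[Y_\lambda]_1\ll(1+|\lambda|)^C\,V^{1/2-c}\,\Theta_V
\]
for some $C$. If $V\ge8(1+|\lambda|)$, then by (\ref{stirling}) the quotient $G_{1/2}(t-\lambda)/G_c(t)$ has size $V^{1/2-c}$ on the support of $\phi_V$, and its logarithmic derivative is
\[
i\log|1-\lambda/t|+O(1/V)\ll(1+|\lambda|)/V\,.
\]
The bound now follows from (\ref{carlson}). For smaller $V$ it also follows from (\ref{carlson}), since $(Z/G)_c$, $G_{1/2}$, and their derivatives grow at most polynomially.
\end{proof}

For $\sigma\in\E^\sharp$, with $H$ and $H^*$ as in theorem \ref{ms}, we define
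\begin{gather*}
N_1(\sigma;c,\theta,r)=\n_{\theta,\,r-\theta+1/2}(H_c)\,,\qquad N_3(\sigma;c,\theta,r)=\m_{\theta,r}(H_c)\,,\\
N_2(\sigma;c,\theta,r)=\n_{\theta,\,r-\theta+1-c}(H^*_c)\,.
\end{gather*}
The $j$-th profile of $\sigma$ is the infimum of the $r$ for which $N_j$ is finite.

\begin{prop}\label{block}
Suppose that $(a_1,a_2,a_3)$ satisfies {\rm(\ref{unc})}, and let
\begin{equation}\label{ell}
\ell_j(c,\theta)=\beta+\kappa c+a_j(\theta-\hf)\qquad(\beta,\kappa\in\R)\,.
\end{equation}
Given $\e,R>0$, there exists for every large $T$ a distribution $\sigma_T\in\E^\sharp$, whose Mellin transform decays rapidly on vertical strips, such that
\[
T^{\ell_j(c,\theta)-r-\e}\ll N_j(\sigma_T;c,\theta,r)\ll T^{\ell_j(c,\theta)-r+\e}
\]
for $j=1,2,3$, all $\theta$, and $|c|,|r|\le R$.
\end{prop}

\begin{proof}
If $a_1\le a_2$, we take $v$ from proposition \ref{vector} and put $H(s)=T^{\beta+\kappa s}A(s)$. If $a_1>a_2$, we apply that proposition to $(a_2,a_1,a_3)$ and put
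\[
H(s)=T^{\beta+1/2+(\kappa-1)s}A^*(1-s)\,,
\]
so that $H^*(s)=(-1)^\delta T^{\beta+1/2+(\kappa-1)s}A(1-s)$. In both cases theorem \ref{ms} provides $\sigma_T\in\E^\sharp$ with Mellin transform $H$. Our seminorms are unaffected by the reflection $t\mapsto-t$ and by factors $T^{i\kappa t}$. So in both cases lemma \ref{transfer} gives
\begin{align*}
\n_{\theta,r}(H_c)&\ll T^{\beta+\kappa c-r+(a_1-1)(\theta-1/2)+\e},\\
\n_{\theta,r}(H^*_c)&\ll T^{\beta+\kappa c+1/2-c-r+(a_2-1)(\theta-1/2)+\e},\\
\m_{\theta,r}(H_c)&\ll T^{\beta+\kappa c-r+a_3(\theta-1/2)+\e}.
\end{align*}
These are the asserted upper bounds.

For $T\le|t|\le8T$ we have $|Z|,|K|\gg1$. The last bound in proposition \ref{vector} and (\ref{stirling}) therefore give some $V\asymp T$ with
\[
\|\phi_VH_c\|_2\gg T^{\beta+\kappa c},\qquad\|\phi_VH^*_c\|_2\gg T^{\beta+\kappa c+1/2-c}.
\]
Since $\|f\|_2^2\le\|f\|_p\|f\|_{p'}$ and $\|f\|_2^2\le2\pi[f]_p[f]_{p'}$, we conclude that
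\[
N_j(\sigma_T;c,\theta,r)\,N_j(\sigma_T;c,1-\theta,r)\gg T^{2(\beta+\kappa c-r)}.
\]
The upper bound at $1-\theta$ now implies the lower bound at $\theta$.
\end{proof}

\begin{lem}\label{support}
Suppose that $P_1,P_2,P_3$ satisfy {\rm a)--c)}. Fix $i$, $c_0$, and $0<\theta_0<1$. There exist $\beta$, $\kappa$, and a triple satisfying {\rm(\ref{unc})}, such that the functions {\rm(\ref{ell})} obey $\ell_j\le P_j$ for all $j$, and $\ell_i(c_0,\theta_0)=P_i(c_0,\theta_0)$.
\end{lem}

\begin{proof}
Let $\ell_i$ be a supporting affine function of $P_i$ at $(c_0,\theta_0)$. This defines $\beta$, $\kappa$, and $a_i$, and b) gives $0\le a_i\le1$. Put $Q_j(\theta)=\inf_c(P_j(c,\theta)-\beta-\kappa c)$. By c), $Q_j(\hf)=Q_i(\hf)\ge0$. The $Q_j$ inherit a)--c), and in particular are finite. For $j\ne i$ we define
\[
a_j=\min\Bigl(1,\ \inf_{\theta>1/2}\,\frac{Q_j(\theta)}{\theta-1/2}\Bigr)\,,
\]
which is nonnegative by b). We claim that
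\begin{equation}\label{minor}
Q_j(\theta)\ge a_j(\theta-\hf)\qquad(0\le\theta\le1)\,,
\end{equation}
that is, $\ell_j\le P_j$. Only the range $\theta<\hf$ is in question. If $a_j=1$, the claim follows from b). Otherwise we use convexity and $Q_j(\hf)\ge0$, which give
\[
\frac{Q_j(\theta)}{1/2-\theta}+\frac{Q_j(\theta_1)}{\theta_1-1/2}\ge0\qquad(\theta<\hf<\theta_1)\,,
\]
and take the infimum over $\theta_1$.

Thus (\ref{minor}) holds for all three indices. If $j\ne i$, $l\ne j$, and $\theta>\hf$, then c) gives
\[
Q_j(\theta)\ge Q_l(1-\theta)+\theta-\hf\ge(1-a_l)(\theta-\hf)\,.
\]
Hence $a_j\ge1-a_l$, and this covers all three pairs in (\ref{unc}).
\end{proof}

We can now finish the proof of theorem \ref{main}. Suppose that $P_1,P_2,P_3$ satisfy a)--c). Consider the two countable families of seminorms
\[
\mathfrak p=N_j(\,\cdot\,;c,\theta,P_j(c,\theta)+\e)\,,\qquad\mathfrak q=N_j(\,\cdot\,;c,\theta,P_j(c,\theta)-\e)\,,
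\]
with $c$, $\theta$, and $\e>0$ rational, and with $0<\theta<1$ in the second family. List the first as $\mathfrak p_1,\mathfrak p_2,\dots$. List the second as $\mathfrak q_1,\mathfrak q_2,\dots$, repeating each member infinitely often. For each $l$, we apply lemma \ref{support} to the index and point belonging to $\mathfrak q_l$, and then proposition \ref{block}, with small $\e$ and large $R$ and $T$. This produces $\sigma_l\in\E^\sharp$ such that
\[
\mathfrak p_1(\sigma_l),\dots,\mathfrak p_l(\sigma_l)\le2^{-l},\qquad\mathfrak q_l(\sigma_l)\ge l\,.
\]
All the seminorms are finite on each $\sigma_l$, so $\sum_l\mathfrak p(\sigma_l)<\infty$ for every $\mathfrak p$.

For $z\in\ell^\infty$ put $H^z=\sum_lz_lM_\delta\sigma_l$. The seminorms $\mathfrak p$ with $j=3$ and $\theta=0$ give polynomial bounds on all rational vertical lines. By the three lines theorem, the series converges absolutely and uniformly on each vertical strip, after division by a power of $1+|s|$. So $H^z$ is entire, of moderate growth, and vanishes at the zeros of $G$. By theorem \ref{ms} it is the Mellin transform of some $\sigma^z\in\E^\sharp$.

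Each seminorm $N_j$ is a supremum of seminorms that are continuous under locally uniform convergence of $H$. It follows that $\mathfrak p(\sigma^z)<\infty$ for all $\mathfrak p$ and $z$. It also follows that each $z\mapsto\mathfrak q(\sigma^z)$ is a lower semicontinuous seminorm on $\ell^\infty$, with values in $[0,\infty]$. It is unbounded on the unit ball, so by the Banach--Steinhaus theorem it is finite only on a meagre set. Hence there exists $z$ with $\mathfrak q(\sigma^z)=\infty$ for every $\mathfrak q$. The profiles of $\sigma^z$ agree with the $P_j$ at all rational interior points, and by continuity everywhere.

Finally, suppose that only $P_1$ and $P_3$ are given. Then $P_2(c,\theta)=P_1(c,\hf)+\theta-\hf$ completes them to a triple satisfying a)--c). This proves the last assertion of theorem \ref{main}.

\section{Examples: Bounded functions and $L$-functions}

The definitions in \cite{MS} correspond to $\theta=0$. For $\sigma\in\E^\sharp$ put
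\[
\nu(c)=\nu_\sigma(c,0)\,,\qquad\nu^*(c)=\nu_{\widehat\sigma}(1-c,0)+c-\hf\,,\qquad\mu(c)=\mu_\sigma(c,0)\,.
\]

\begin{cor}
Three functions $\nu,\nu^*,\mu:\R\to\R$ arise in this way if and only if they are convex and
\[
\mu\le\nu\le\mu+1\,,\qquad\mu\le\nu^*\le\mu+1\,,\qquad|\nu-\nu^*|\le\hf\,.
\]
\end{cor}

\begin{proof}
The inequalities say that $p_1=\nu-\hf$, $p_2=\nu^*-\hf$, and $p_3=\mu$ differ pairwise by at most $\hf$. They are necessary, because by b) each $p_j(c)=P_j(c,0)$ lies between $P(c)-\hf$ and $P(c)$, where $P(c)$ is the common value of the profiles at $\theta=\hf$. Conversely, let $q=\max_jp_j$. The functions $P_j(c,\theta)=\max(p_j(c),q(c)+\theta-\hf)$ satisfy a)--c) and reduce to $p_j$ at $\theta=0$.
\end{proof}

Our second example is motivated by the distribution $\sum_n\chi(n)\delta_n$, for a primitive Dirichlet character $\chi$ of conductor greater than one. Its Mellin transform is $2L(1-s,\chi)$. At frequency $V$, the masses with $n$ well below $V$ are resolved separately, and those with $n>V^{1+\e}$ cancel. This leads to the profiles
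\begin{equation}\label{comb}
P_1(c,\theta)=\max(\hf,\,c+\theta-\hf)\,,\qquad P_2(c,\theta)=\max(c,\theta)\,.
\end{equation}

\begin{cor}
As $\sigma$ ranges over the distributions in $\E^\sharp$ whose first two profiles are {\rm(\ref{comb})}, the order $\mu(\hf)$ takes precisely the values in $[0,\frac14]$.
\end{cor}

\begin{proof}
By b), $\mu(\hf)\ge P_1(\hf,\hf)-\hf=0$. By c), $\mu(0)\le P_1(0,1)-\hf=0$ and $\mu(1)\le P_2(1,1)-\hf=\hf$, so convexity gives $\mu(\hf)\le\frac14$. Conversely, for $0\le\mu_0\le\frac14$ put
\[
P_3(c,\theta)=\max\bigl(\theta,\ c+\theta-\hf,\ \hf(c+\theta)+\mu_0-\tfrac14\bigr)\,.
\]
Then $P_3(\hf,0)=\mu_0$, and a) and b) are clear. For $\theta\ge\hf$, condition c) follows from the identity $P_1(c,1-\theta)+\theta-\hf=P_2(c,\theta)$, the same identity with the indices interchanged, and the inequalities $\max(\hf,c,\hf(c+\theta))\le P_j\le P_3$ for $j=1,2$.
\end{proof}

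Thus the full $L^p$ regularity of a distribution and of its Fourier transform yields the convexity bound for an $L$-function, and leaves open every value from there down to the one predicted by the Lindel\"of hypothesis.

\end{document}
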